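\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\HT}{\operatorname{HT}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\PT}{P\v{a}tra\c{s}cu}
\renewcommand{\epsilon}{\varepsilon}

\title{Faster Prefix Search in Little Space, with Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weak prefix search returns the ranks of the strings of a set $S$ that start
with $p$, under the promise that there is at least one. For $n$ strings of
average length $\ell$ and words of $w$ bits, Belazzougui, Boldi, Pagh and Vigna
obtained the optimal space of $O(n\log\ell)$ bits with query time
$O(|p|/w+\log|p|)$. We reduce the time to $O(|p|/w+\log^\epsilon|p|)$ in the
same space, for every constant $\epsilon>0$, and to $O(|p|/w+\log\log|p|)$ in
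$O(n\log\ell\log\log\ell)$ bits.

We also prove cell-probe lower bounds. When $\ell$ and $w$ are polylogarithmic
in $n$ and $\ell\geq(1+\epsilon)\log n$, the optimal number of probes with
$O(s)$ bits per string is $\Theta(1+\log\log_s\ell)$, for all $s$ from
$\log\ell\log\log\ell$ to $\ell$. With $o(\log\ell)$ bits per string,
$\Omega(\log\ell)$ probes are needed even on sets whose hollow trie has linear
size. As an application, the two classical constructions of monotone minimal
perfect hashing are both optimal points of the space/time tradeoff.
\end{abstract}

\section{Introduction}

We study how quickly one can locate, in a static sorted collection of binary
strings, those that begin with a given prefix $p$, using an index too small to
contain the strings. In the \emph{weak} form of the problem the index may answer
arbitrarily when no string begins with $p$.

The problem was isolated by Belazzougui, Boldi, Pagh and Vigna~\cite{BBPV10}.
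Their main result is an index for $n$ strings of average length $\ell$ with
query time $O(|p|/w+\log|p|)$. It takes $\HT(S)+O(n\log\log\ell)$ bits, where
$\HT(S)=O(n\log\ell)$ is the size of the hollow trie of the set. For each
constant $c$ they give a second index, of $O(n\ell^{1/c}\log\ell)$ bits, which
makes $O(c)$ table lookups after reading $p$. They also prove that
$\Omega(n\log\ell)$ bits are needed in the worst case.

We improve both query bounds and show how far they can be improved. The table
lists the cost of a query on strings of length $\ell$, leaving out the
$O(|p|/w)$ time spent reading $p$.
\begin{center}
\begin{tabular}{l|c|c|c}
Space in bits & \cite{BBPV10} & New upper bound & New lower bound\\\hline
$\HT(S)+O(n\log\log\ell)$ & $O(\log\ell)$ & & $\Omega(\log\ell)$\\
$O(n\log\ell)$ & $O(\log\ell)$ & $O(\log^\epsilon\ell)$ & $\Omega(\log\log\ell)$\\
$O(n\log\ell\log\log\ell)$ & $O(\log\ell)$ & $O(\log\log\ell)$ & $\Omega(\log\log\ell)$\\
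$O(n\ell^{1/c}\log\ell)$ & $O(c)$ & $O(\log c)$ & $\Omega(\log c)$
\end{tabular}
\end{center}
The lower bounds allow randomisation and bounded error. They take this form in
the range
\begin{equation}\label{eq:range}
(1+\Omega(1))\log n\leq\ell\leq(\log n)^{O(1)},\qquad w\leq(\log n)^{O(1)},
\end{equation}
which includes integers from a polynomial universe. All rows but the second are
tight; we do not close the gap in that row.

\paragraph{Technical overview.}
The main task of a query is to find the last branching node on the path of $p$
in the trie of $S$. We round $|p|$ down to multiples of $1,B,B^2,\dots$ and
search over these \emph{levels}, of which there are only logarithmically many.
Storing a depth for every node and level would cost $\log^2\ell$ bits per string
when $B=2$. We arrange instead that a move across $g$ levels needs $O(g)$ bits
per string, both to test whether it is allowed and to fetch the next $g$ digits
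of the answer. All moves of one size then cost $O(\log\ell)$ bits per string,
and a constant number of sizes is enough for time $O(\log^\epsilon|p|)$.

For a lower bound, the obstacle is the promise on $p$, which excludes the
queries that make predecessor search hard. We show that a small index cannot
take full advantage of the promise. We give each string a random tail, most
blocks of which the index cannot remember. The index must then also answer
queries that follow a tail up to a random block and continue with fresh bits
inside that block. By nesting blocks at $\Theta(\log_s\ell)$ scales we hide in
such queries a predecessor-like problem on strings of about $\log_s\ell$
symbols, whose complexity is logarithmic in the number of symbols.

\paragraph{Comparison to related results.}
We know of no earlier improvement of the bounds of~\cite{BBPV10} in comparable
space, and of no earlier lower bound on the time of weak prefix search. With
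$O(n)$ \emph{words}, constant time for one-word strings is implicit in Alstrup,
Brodal and Rauhe~\cite{ABR}, and Bille \textit{et al.}~\cite{BEGV} speed up
batches of searches for substrings of one pattern.

The search over levels comes from Mortensen, Pagh and \PT~\cite{MPP}, who used
it for dynamic range reporting in $O(n)$ words with query time $O(\log\log w)$.
They also proved a tradeoff of the same shape as ours for the bit-probe
complexity of the greater-than function. Our choice of move sizes is the one
familiar from range searching~\cite{Cha,CLP} and compressed suffix
arrays~\cite{GV}. What we add is a way of running the search without the strings
and within $O(\log\ell)$ bits per string.

The predecessor-like problem and its analysis (Lemma~\ref{lem:forest}) adapt the
cell-probe elimination method of \PT\ and Thorup~\cite{PT06,PT07}. We give a
full proof because we need a query that is uniform over the stored elements and
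an exponentially small bound on the advantage. Choosing a random block about
which little is known is the idea behind round elimination~\cite{MNSW,SV}. The
reductions that remove the promise are new.

\paragraph{Applications.}
The faster indexes can be substituted in the prefix and range searches
of~\cite{BBPV10}. Our second lower bound applies to monotone minimal perfect
hashing~\cite{BBPV09}, for which the known lower bounds~\cite{AFK,Kos} concern
space alone.

\paragraph{Our contributions.}
Theorem~\ref{thm:upper} gives the new indexes. Theorem~\ref{thm:lower} shows
that they are optimal from $\log\ell\log\log\ell$ bits per string upwards. Their
size is not data-aware, and Theorem~\ref{thm:rank} shows that this is
unavoidable: an index of $O(\HT(S))+o(n\log\ell)$ bits needs logarithmic time.

\section{Notation and tools}

We write $[k]=\{0,\dots,k-1\}$, and $x[0\dd t)$ for the first $t$ bits of $x$.
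Logarithms are binary unless a base is shown. Inside asymptotic bounds they are
taken to be at least $1$.

\smallskip\noindent\textbf{Weak prefix search.}
Let $S$ be a prefix-free set of $n\geq2$ binary strings of average length
$\ell$; by Kraft's inequality, $\ell\geq\log n$. A string $p$ is \emph{legal} if
it is a prefix of a string of $S$. Its \emph{range} is the interval of
lexicographic ranks of the strings of $S$ that extend it. Weak prefix search
asks for the range of a legal string, and \emph{weak prefix counting} asks only
for the size of the range.

\smallskip\noindent\textbf{Model and assumptions.}
Upper bounds are for a word RAM with multiplication and division, with
$n\ell=2^{O(w)}$. Queries are deterministic and their time is worst-case. Space
bounds omit an additive $O(w)$ bits for seeds and pointers.

Lower bounds are in the cell-probe model with cells of $w\geq2$ bits.
Construction and queries share random coins for free, space and probes are
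bounded in the worst case, and each legal query must be answered correctly with
probability at least $2/3$. We make every query algorithm total by stopping it,
with an arbitrary answer, if it exceeds its time bound or leaves its memory.

\smallskip\noindent\textbf{Compacted tries.}
A \emph{fork} of $A\subseteq S$ is a string $f$ such that both $f0$ and $f1$ are
prefixes of strings of $A$. A nonempty $A$ has $|A|-1$ forks, one for each
internal node of its compacted trie. The \emph{names} of the nodes are the empty
string and the strings $f0$, $f1$. Let $a_A(p)$ be the length of the longest
fork of $A$ that is a proper prefix of $p$, or $-1$ if there is none. For legal
$p$, the string $p[0\dd a_S(p)+1)$ is the name of the \emph{exit node} of $p$,
and it has the same range as $p$.

\smallskip\noindent\textbf{Data-aware measures.}
The fork of an internal node $\alpha$ is its name followed by a string
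$c_\alpha$. The hollow trie measure of~\cite{BBPV10} is
$\HT(S)=n-2+\sum_\alpha\lceil\log(|c_\alpha|+1)\rceil$, the sum being over
internal nodes.

\smallskip\noindent\textbf{Fingerprints.}
We use polynomial fingerprints~\cite{KR}. Cut $x$ into $w$-bit digits
$x_0,x_1,\dots$ and represent it by $(|x|,\sum_jx_j\xi^j\bmod P)$, where
$P>\max\{2^w,(n\ell+1)^3\}$ is a prime of $O(w)$ bits. There are at most
$n\ell+1$ legal strings, and two of them collide for fewer than $n\ell$ values
of $\xi$, so we can fix a $\xi$ without collisions. After $O(1+|p|/w)$ steps,
the fingerprint of any prefix of $p$ is available in constant time. A \emph{key}
is a legal string, given by its fingerprint, together with a tag of $O(w)$ bits.

\smallskip\noindent\textbf{Storing functions.}
The following tools are standard; the second is the relative dictionary
of~\cite{BBPV09}.

\begin{lemma}\label{lem:tables}
\emph{(a)} A function $F$ from a set $E$ of keys to strings of $O(w)$ bits can
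be stored in $O(\sum_{x\in E}(1+|F(x)|))$ bits and evaluated on $E$ in constant
time.

\emph{(b)} For each tag $\theta$, let $E_\theta\subseteq U_\theta$ be sets of
keys with that tag, and let $1\leq r_\theta=O(w)$. With
$O(\sum_\theta(r_\theta|E_\theta|+2^{-r_\theta}|U_\theta|))$ bits one can decide
in constant time, given $x\in U_\theta$ and $r_\theta$, whether $x\in E_\theta$.
\end{lemma}
\begin{proof}
(a) Take a constant-time minimal perfect hash function of $O(|E|+\log w)$
bits~\cite{HT}, and force its value into $[|E|]$ on all inputs. Concatenate the
values in hash order, each preceded by a dummy bit. Mark their starting
positions in a bit array with constant-time select, which takes linear
space~\cite{CM}.

(b) Let $\psi$ be a pairwise independent hash function. Using (a), store for
each $x\in E_\theta$ the first $r_\theta$ bits of $\psi(x)$. On a key of
$U_\theta\setminus E_\theta$ this table returns the signature of another key,
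chosen independently of $\psi$, which matches with probability at most
$2^{-r_\theta}$. Fix a $\psi$ with at most $\sum_\theta2^{-r_\theta}|U_\theta|$
false matches. A one-bit function on all matching keys tells true matches from
false ones.
\end{proof}

All our tables receive distinct tags and are merged into one instance of (a) and
one of (b), so the additive $O(w)$ bits are paid once.

\smallskip\noindent\textbf{Information.}
If $X_1,\dots,X_k$ are independent given $\Phi$, then
\begin{equation}\label{eq:sum}
\textstyle\sum_iI(M;X_i\mid\Phi)\leq H(M\mid\Phi).
\end{equation}
The quantity $\Delta=I(M;X\mid\Phi)$ is the divergence of the law of
$(\Phi,M,X)$ from the law in which $X$ is \emph{redrawn} given $\Phi$ alone. By
Pinsker's inequality, these laws are at total variation distance at most
$\sqrt\Delta$. By data processing, if an event has probability $\alpha$ under
the first and $\beta$ under the second, then
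\begin{equation}\label{eq:event}
\alpha\log(1/\beta)\leq\Delta+1.
\end{equation}

\section{From prefixes to exit nodes}\label{sec:exit}

We first compute $a_A(p)$ for prefixes of bounded length, and then remove the
bound.

\subsection{Searching over levels}

Fix powers of two $B\geq2$, $\rho\geq2$ and $h\geq1$ with $h\log B=O(w)$, and a
set $A\subseteq S$ of $\nu\geq1$ strings. In this subsection forks are those of
$A$, and $a=a_A$. Let $V$ be the set of prefixes of strings of $A$ that are
shorter than $B^h$.

For a \emph{level} $i\in\{0,\dots,h\}$ put
$\lfloor t\rfloor_i=B^i\lfloor t/B^i\rfloor$. For $q\in V$ let $q_i$ be the
prefix of $q$ of length $\lfloor|q|\rfloor_i$, so that $q_0=q$ and $q_h$ is
empty. Let $V_i=\{q_i:q\in V\}$. We say that
\begin{itemize}
\item $q\in V_i$ is \emph{$i$-active} if $q=f_i$ for some fork $f\in V$;
\item $q\in V_i$ is \emph{$i$-live} if $i=h$ or $q_{i+1}$ is $(i+1)$-active;
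\item $q\in V_i$ is an \emph{$i$-anchor} if $a(q)\geq0$ and
$|q|=\lfloor a(q)\rfloor_i+B^i$.
\end{itemize}
Since $(q_i)_j=q_j$ for $j\geq i$, if $q_i$ is $i$-active or $i$-live, then
$q_j$ is $j$-active or $j$-live, respectively.

\begin{lemma}\label{lem:count}
For $i<j\leq h$, at most $2\nu B^{j-i}$ strings $q\in V_i$ have $q_j$
$j$-active. At each level there are at most $2\nu$ anchors.
\end{lemma}
\begin{proof}
Let $y$ be $j$-active, and let $\varphi(y)\geq1$ count the forks $f\in V$ with
$f_j=y$. For each length in $[|y|,|y|+B^j)$, at most
$1+\varphi(y)\leq2\varphi(y)$ strings of $V$ of that length extend $y$. Of these
lengths, $B^{j-i}$ are multiples of $B^i$, and $\sum_y\varphi(y)<\nu$. For the
second claim, the exit node of an $i$-anchor $q$ in the trie of $A$ determines
$a(q)$, hence $|q|$, hence $q$.
\end{proof}

Let $k=\lfloor\log_\rho h\rfloor$. The \emph{strides} are
$1,\rho,\dots,\rho^k$; they all divide $h$. A \emph{link} is a pair of levels
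$(j,i)$ such that $j-i$ is a stride that divides $j$. For each link we store
three tables.
\begin{enumerate}
\item A relative dictionary for the $i$-live strings within
$U_{j,i}=\{q\in V_i:q_j\text{ is $j$-live}\}$, with signatures of $(j-i)\log B$
bits.
\item For each $i$-live $q$, the value
$F_{j,i}(q)=(\lfloor a(q)\rfloor_i-|q_j|)/B^i$ if $a(q)\geq|q_j|$, and
$F_{j,i}(q)=\bot$ otherwise.
\item For each $j$-anchor $q$, the value
$G_{j,i}(q)=(\lfloor a(q)\rfloor_i-\lfloor a(q)\rfloor_j)/B^i$.
\end{enumerate}
All numerical values lie in $[B^{j-i}]$. The query procedure is shown in
Figure~\ref{fig:alg}. Its first phase descends to the lowest live level and
picks up the leading digits of $a(p)$. Its second phase reads the remaining
digits from anchors.

\begin{figure}[ht]
\begin{algorithmic}
\STATE \textbf{Algorithm 1}
\STATE $j\leftarrow h$, $e\leftarrow\bot$
\FOR{$g=\rho^k,\rho^{k-1},\dots,1$}
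  \WHILE{$j\geq g$ and $p_{j-g}$ is $(j-g)$-live}
    \STATE $i\leftarrow j-g$
    \IF{$F_{j,i}(p_i)\neq\bot$}
      \STATE $d\leftarrow|p_j|+B^iF_{j,i}(p_i)$, $e\leftarrow i$
    \ENDIF
    \STATE $j\leftarrow i$
  \ENDWHILE
\ENDFOR
\STATE \textbf{if} $e=\bot$ \textbf{then return} $-1$
\WHILE{$e>0$}
  \STATE $i\leftarrow e-(\text{the largest stride dividing }e)$
  \STATE $d\leftarrow d+B^iG_{e,i}\bigl(p[0\dd d+B^e)\bigr)$, $e\leftarrow i$
\ENDWHILE
\STATE \textbf{return} $d$
\end{algorithmic}
\caption{\label{fig:alg}Computing $a(p)$ for $p\in V$.}
\end{figure}

\subsection{Space and time}

\begin{lemma}\label{lem:bounded}
The tables take $O((k+1)\,\nu Bh\log B)$ bits. Given constant-time access to the
fingerprints of the prefixes of $p\in V$, Algorithm~1 returns $a(p)$ in time
$O((k+1)\rho)$.
\end{lemma}
\begin{proof}
Correctness is proved in Appendix~\ref{app:correct}. Consider a link $(j,i)$. By
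Lemma~\ref{lem:count} there are at most $2\nu B$ $i$-live strings, and
$|U_{j,i}|\leq2\nu B^{j-i+1}$ (for $j=h$, use $|V_i|\leq\nu B^{h-i}$). By
Lemma~\ref{lem:tables}, the three tables take $O(\nu B(j-i)\log B)$ bits. The
differences $j-i$ over the links of one stride add up to $h$, which gives the
space bound.

In the first phase, when stride $g$ is finished, $j$ is less than $g$ above the
lowest level $i$ at which $p_i$ is live. As $h<\rho^{k+1}$, each stride is used
fewer than $\rho$ times. In the second phase, fewer than $\rho$ steps of stride
$g$ make $e$ a multiple of $\rho g$. The strides never decrease in this phase,
so they are found in $O(k+1)$ additional steps.
\end{proof}

\subsection{Strings of arbitrary length}

\begin{lemma}\label{lem:exit}
Let $c\geq1$ be an integer and $B\in[2,2\ell]$ a power of two. With
$O(cBn\log\ell)$ bits one can compute $a_S(p)$, for any nonempty legal $p$, from
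the fingerprints of its prefixes in time $O(\min\{c,\log\lambda\}\,\lambda^{1/c})$,
where $\lambda=2+\log_B\min\{|p|,\ell\}$.
\end{lemma}
\begin{proof}
For $h=1,2,4,\dots$ put $D_1=0$, $D_h=B^{h/2}$ if $h\geq2$, and
$A_h=\{x\in S:|x|\geq D_h\}$. Only nonempty $A_h$ are considered, so
$h\log B=O(w)$. The query uses the $h$ with $D_h\leq|p|<B^h$, found in constant
time by most-significant-bit computations~\cite{FW}. Every fork of $A_h$ is a
fork of $S$, and the converse holds for forks of length at least $D_h$. Hence
\[
a_S(p)=\max\bigl\{a_{A_h}(p),\ a_S(p[0\dd D_h))\bigr\}.
\]
We tabulate the second term in $O(|A_h|h\log B)$ bits. If $h\geq2$ and
$x\in A_h$, then $h\log B\leq2\log|x|$. Summing a geometric series and using
concavity,
\begin{equation}\label{eq:classes}
\sum_h|A_h|\,h\log B\leq\sum_{x\in S}(\log B+4\log|x|)=O(n\log\ell).
\end{equation}

For the first term, call $h$ \emph{long} if $h\geq8$ and $D_h\geq\ell^2$. If $h$
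is not long, apply Lemma~\ref{lem:bounded} to $A_h$, with $\rho$ the least power
of two that is at least $\max\{2,h^{1/c}\}$. Then $k\leq\min\{c,\log h\}$, so
by~\eqref{eq:classes} the total space is $O(cBn\log\ell)$. A query that uses
such an $h$ has $h\leq4\lambda$, which gives the time bound.

If $h$ is long, apply Lemma~\ref{lem:bounded} to $A_h$ with base $B^{h/8}$,
height $8$ and $\rho=2$. The time is constant, and the space is $O(B^{h/4})$ per
string. Over all long $h$, a string $x$ pays $O(\sqrt{|x|})$ bits, and only if
$|x|\geq\ell^2$, in which case $\sqrt{|x|}\leq|x|/\ell$. The total is $O(n)$.
\end{proof}

\section{Range location}

It remains to turn the name of a node into its range. A range locator of
$O(n\log\ell)$ bits is given in~\cite{BBPV10}. The variant below hashes only
prefixes of its input, so it fits the tools above.

\begin{lemma}\label{lem:range}
With $O(n\log\ell)$ bits one can compute the range of a node name $y$ in
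constant time, given $y$ and the fingerprints of its prefixes.
\end{lemma}
\begin{proof}
Cut the sorted set into groups of $K=\lceil\ell\rceil^2$ strings, and sample a
shortest string from each full group. \emph{Mark} the empty string and all
prefixes of samples. At most $1+n\ell/K$ strings are marked. For each marked $q$
store the ranges of $q$, $q0$ and $q1$ (where legal). As $\ell\geq\log n$, this
takes $O(n)$ bits.

For each name $y$ store whether it is marked. If it is not, store also the
length $d$ of its longest marked prefix, and the endpoints of its range relative
to the start of the range of $y[0\dd d+1)$. The latter range is found in the
record of $y[0\dd d)$. It contains no sample, so it has fewer than $2K$
elements, and the two offsets take $O(\log\ell)$ bits.

Charging each internal node to the leftmost leaf of its right subtree shows that
the names have total length at most $2n\ell$. By concavity, the values $d$ take
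$O(n\log\ell)$ bits.
\end{proof}

\section{Putting it all together}

\begin{theorem}\label{thm:upper}
For every integer $c\geq1$ and power of two $B\in[2,2\ell]$, weak prefix search
can be solved in $O(cBn\log\ell)$ bits with query time
\[
O\bigl(|p|/w+\min\{c,\log\lambda\}\,\lambda^{1/c}\bigr),\qquad
\lambda=2+\log_B\min\{|p|+1,\ell\}.
\]
The second term alone bounds the number of probes to the index.
\end{theorem}
\begin{proof}
The empty query is trivial. Otherwise, preprocess $p$ for fingerprints, compute
$a_S(p)$ by Lemma~\ref{lem:exit}, and apply Lemma~\ref{lem:range} to
$p[0\dd a_S(p)+1)$.
\end{proof}

\begin{corollary}\label{cor:upper}
Weak prefix search can be solved
\begin{enumerate}
\item in $O(n\log\ell)$ bits and time $O(|p|/w+\log^\epsilon|p|)$, for any
constant $\epsilon>0$;
\item in $O(n\log\ell\log\log\ell)$ bits and time $O(|p|/w+\log\log|p|)$;
\item in $O(ns)$ bits and time $O(|p|/w+\log\log_s\ell)$, whenever $\ell\geq4$
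and $\log\ell\log\log\ell\leq s\leq\ell$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first item take $B=2$ and $c=\lceil1/\epsilon\rceil$. For the others
take $c=\lceil\log(2+\log_B\ell)\rceil$, so that $\lambda^{1/c}\leq2$ and the
second term of the time bound is $O(\log\lambda)$. The second item is the case
$B=2$. For the third, let $B$ be the largest power of two not exceeding
$2s/(\log\ell\log\log\ell)$. If $s\geq\log^4\ell$ then $B\geq\sqrt s$, and
otherwise $\log\log_s\ell=\Theta(\log\log\ell)$.
\end{proof}

\section{Time lower bounds}\label{sec:lower}

In this section all strings have length exactly $\ell$, and we assume that
$L=\ell-\log n$ is at least $2$. The first bound holds even for counting.

\begin{theorem}\label{thm:lower}
Let $s\geq2$. If a structure of at most $ns$ bits solves weak prefix counting
with $t$ probes on all sets of $n$ strings of length $\ell$, then
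\[
t\geq\tfrac15\log\mu-O(1),\qquad
\mu=\min\Bigl\{\frac{\log L}{\log(s+\log w)},\ \frac{\log n}{\log(s+w)}\Bigr\}.
\]
\end{theorem}

In the range~\eqref{eq:range}, for $\log\ell\leq s=O(\ell)$, we have
$\mu=\Theta(\log_s\ell)$. Together with Corollary~\ref{cor:upper} this gives the
tradeoff.

\begin{corollary}
In the range~\eqref{eq:range}, for $\log\ell\log\log\ell\leq s\leq\ell$, the
cell-probe complexity of weak prefix search in $O(ns)$ bits is
$\Theta(1+\log\log_s\ell)$. In particular, a constant number of probes requires
$n\ell^{\Omega(1)}$ bits.
\end{corollary}

The second bound concerns smaller indexes. It holds even if the queries are
whole strings of $S$.

\begin{theorem}\label{thm:rank}
There is an absolute constant $C$ with the following property. Let $s\geq1$, and
suppose that a structure of at most $ns$ bits returns the rank of any $x\in S$
with $t$ probes, on all sets $S$ of $n$ strings of length $\ell$ with
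$\HT(S)\leq Cn$. Then
\[
6s+t\geq\tfrac15\log\mu'-O(1),\qquad\mu'=\min\{L,\log n\}/\log w.
\]
\end{theorem}

In the range~\eqref{eq:range} this reads $s+t=\Omega(\log\ell)$. Thus the
logarithmic query time of the data-aware index of~\cite{BBPV10} is optimal for
its space, and for any space $O(\HT(S))+o(n\log\ell)$.

Both theorems are reductions from one problem on random forests. Fix integers
$W,\Lambda\geq2$. Let $Q_0$ consist of the empty sequence, and for $r\geq1$ let
\[
\Sigma_r=[W^{2^r}],\qquad P_r=\Sigma_r\times Q_{r-1},\qquad Q_r=P_r\times P_r.
\]
An element of $Q_r$ is a sequence of $m_r=2^{r+1}-2$ \emph{symbols}.

A random \emph{tree of order $0$} has one leaf, the empty sequence, with a
uniform \emph{label} in $[\Lambda]$. A random \emph{tree of order $r$} consists
of a uniform \emph{side} $\sigma\in\{0,1\}$, a uniform \emph{filler} $u\in P_r$,
and a random tree of order $r-1$ for each $i\in\Sigma_r$, all independent. Each
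leaf $z$ of the $i$-th subtree gives a leaf with the same label, namely $(i,z)$
if $\sigma=0$ and $(u,i,z)$ if $\sigma=1$. There are $W^{m_r}$ leaves, and they
form a prefix-free set of prefixes of elements of $Q_r$.

A \emph{forest} consists of $k$ independent trees of the same order $r$. Its
leaves are the sequences $(j,z)$, where $j\in[k]$ and $z$ is a leaf of tree $j$.
A random \emph{query} is obtained by choosing a uniform leaf and completing it
with uniform symbols to an element of $[k]\times Q_r$. The answer is the label
of that leaf.

\begin{lemma}\label{lem:forest}
Let $R\geq1$ and $W\geq\omega2^{3R+14}$. Suppose that a randomised scheme stores
a random forest of order $R$ with $N$ leaves in $N$ cells of $\omega$ bits, and
makes at most $t$ probes per query. Then it answers a random query correctly
with probability at most $1/\Lambda+2^{t+1}(3/4)^R$.
\end{lemma}

The lemma is proved in Appendix~\ref{app:forest}, and the two theorems in
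Appendices~\ref{app:lower} and~\ref{app:rank}.

\section{Applications}

\subsection{Prefix and range search}

When the sorted strings are available, \cite[Section~7]{BBPV10} reduces exact
prefix counting to one weak prefix search and one access to the strings. It also
reduces range reporting to two weak prefix searches and two accesses beyond
those for the output. The index is used as a black box, so
Corollary~\ref{cor:upper} applies. For example, a sorted array of $n$ integers
of $w$ bits has an index of $O(n\log w)$ bits that reports the $m$ elements of
an interval in time $O(\log^\epsilon w+m)$, with at most $m+2$ accesses to the
array.

\subsection{Monotone minimal perfect hashing}

A monotone minimal perfect hash function maps each element of $S$ to its rank.
For strings of $\ell\leq w$ bits, \cite{BBPV09} gives one with $O(n\log\ell)$
bits and constant time, and one with $O(n\log\log\ell)$ bits and time
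$O(\log\ell)$. The space of the second is optimal for error-free
structures~\cite{AFK,Kos}. Theorem~\ref{thm:rank} shows that no structure
combines the advantages of the two.

\begin{corollary}
In the range~\eqref{eq:range}, monotone minimal perfect hashing requires either
$\Omega(n\log\ell)$ bits or $\Omega(\log\ell)$ probes.
\end{corollary}

\appendix

\section{Conclusions}

In the range~\eqref{eq:range}, sublogarithmic query time becomes possible at
$\Theta(\log\ell)$ bits per string, and the optimal number of probes is now
known from $\log\ell\log\log\ell$ bits per string upwards. With $O(n\log\ell)$
bits it lies between $\Omega(\log\log\ell)$ and $O(\log^\epsilon\ell)$. We leave
open which end is the truth.

\section{Correctness proof of Algorithm~1}\label{app:correct}

Let $i_0$ be the least $i$ such that $p_i$ is $i$-live. The levels at which this
holds are exactly $i_0,\dots,h$. Throughout the first phase, $p_j$ is $j$-live
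and the current stride $g$ divides $j$. So, when $j\geq g$, the pair $(j,j-g)$
is a link and $p_{j-g}\in U_{j,j-g}$. Hence every liveness test is answered
correctly, $F$ is evaluated only on its domain, and the phase ends with $j=i_0$.

No fork $f$ that is a prefix of $p$ has $|p_{i_0}|\leq|f|<|p|$. This is vacuous
if $i_0=0$. Otherwise such a fork would satisfy $f_{i_0}=p_{i_0}$, making
$p_{i_0}$ active at level $i_0$ and $p_{i_0-1}$ live at level $i_0-1$.

The links $(j,i)$ followed in the first phase cut $[0,|p_{i_0}|)$ into
consecutive intervals $[|p_j|,|p_i|)$. We have $F_{j,i}(p_i)\neq\bot$ exactly
when the interval contains the length of a fork that is a prefix of $p$. If this
never happens, then $a(p)=-1$. Otherwise $a(p_i)=a(p)$ at the last such link,
and the second phase starts with
\[
d=\lfloor a(p)\rfloor_e,\qquad d+B^e\leq|p|.
\]
The inequality holds because $a(p)<|p_e|$ and $|p_e|$ is a multiple of $B^e$.

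These two relations are an invariant of the second phase. They imply that
$q=p[0\dd d+B^e)$ is a prefix of $p$ longer than $a(p)$. So $a(q)=a(p)$ and $q$
is an $e$-anchor. The update therefore sets $d$ to $\lfloor a(p)\rfloor_i$, and
$\lfloor a(p)\rfloor_i+B^i\leq\lfloor a(p)\rfloor_e+B^e$. When $e=0$ we have
$d=a(p)$.\qed

\section{Proof of Lemma~\ref{lem:forest}}\label{app:forest}

Averaged over a random tree of order $r\geq1$, a query to that tree is uniform
in $Q_r$ and independent of the side. Indeed, by induction, the half that
consists of a subtree index and a query to that subtree is uniform in $P_r$. The
other half is either the filler or a random completion, so it is uniform and
independent of the first.

Put $\eta=2^{-R-4}$, so that $W\geq3\omega/\eta^3$, and $k_r=N/W^{m_r}$. An
\emph{$r$-scheme} uses coins independent of the forest and the query. It stores
a forest of $k_r$ trees of order $r$ in $N$ cells plus a \emph{header} (the
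published bits of~\cite{PT06}), with
\[
H(\text{header}\mid\text{coins})\leq\eta^2k_r.
\]
Given the coins, the header and any element of $[k_r]\times Q_r$, it declares a
\emph{budget} $\tau\in\{0,\dots,t\}$, makes exactly $\tau$ probes, and answers.
Let $\alpha$ be its probability of success and $\Psi=\E[2^\tau-1]$, both for a
random forest and query. The scheme of the lemma, padded with dummy probes, is
an $R$-scheme with an empty header and $\Psi\leq2^t$.

We show that for $r\geq1$ an $r$-scheme yields an $(r-1)$-scheme with
\begin{equation}\label{eq:step}
\alpha'\geq\alpha-\eta,\qquad\Psi'\leq\tfrac34\Psi+2^{t+1}\eta.
\end{equation}
Let $Y=W^{2^r-1}$, so that $N=k_rY^2$ and $k_{r-1}=k_rYW$. Put $X=Y/\eta$ and
$\gamma=1/(\eta Y)\leq1$.

\paragraph{Caught queries.}
Fix the coins and the header, and write queries as $(j,u,v)$ with $u,v\in P_r$.
A cell is \emph{heavy for $(j,u)$} if it is the first probe of $(j,u,v)$ for at
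least a fraction $1/X$ of all $v\in P_r$. There are at most $X$ such cells. A
query with $\tau\geq1$ is \emph{heavy} if its first probe is heavy for $(j,u)$,
and \emph{light} otherwise. Let $\sigma_j$ be the side of tree $j$. The query is
\emph{caught} if it is heavy and $\sigma_j=1$, or light and $\sigma_j=0$. Put
$\tau'=\tau-1$ for caught queries and $\tau'=\tau$ for all others.

For a random query, \eqref{eq:sum} and data processing give
\[
I\bigl(\text{header};(\sigma_j,u,v)\mid\text{coins},j\bigr)\leq\eta^2.
\]
So, up to variation distance $\eta$, the bit $\sigma_j$ is uniform and
independent of the coins, the header and the query. Under that independent law a
query with $\tau\geq1$ is caught with probability $1/2$, and
\[
\tfrac12(2^\tau-1)+\tfrac12(2^{\tau-1}-1)\leq\tfrac34(2^\tau-1).
\]
The variable $(2^{\tau'}-1)-\frac34(2^\tau-1)$ ranges over an interval of length
at most $2^t$. Under the true law, therefore,
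\begin{equation}\label{eq:caught}
\E[2^{\tau'}-1]\leq\tfrac34\Psi+2^t\eta.
\end{equation}

\paragraph{The new header.}
The new coins consist of the old coins, a uniform side $\sigma_j$ and filler
$u_j$ for each $j\in[k_r]$, a set $\Gamma$ that contains each cell independently
with probability $\gamma$, and randomness for the draw described below.

Index the $k_{r-1}$ given trees by $(j,i)\in[k_r]\times\Sigma_r$. With the sides
and fillers they form a random forest of order $r$, which we store by the old
scheme. The new header consists of the old one, the contents of the cells heavy
for $(j,u_j)$ for each $j$, and the contents of $\Gamma$. The addresses of all
these cells are determined by the new coins and the old header. The entropy of
the new header given the new coins is thus at most
\[
\eta^2k_r+\omega k_rX+\omega\gamma N\leq3\omega k_rY/\eta\leq\eta^2k_{r-1}.
\]

\paragraph{The new query algorithm.}
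Given a query $y$ to tree $(j,i)$, put $x=(i,y)\in P_r$. If $\sigma_j=1$,
simulate the old query $(j,u_j,x)$. If $\sigma_j=0$, give each $v\in P_r$ the
weight
\[
\kappa(v)=\begin{cases}
1&\text{if $(j,x,v)$ is not light,}\\
1/\gamma&\text{if it is light and its first probe is in $\Gamma$,}\\
0&\text{otherwise.}
\end{cases}
\]
Draw $v$ with probability proportional to its weight, and simulate $(j,x,v)$. If
all weights vanish, give up with budget $0$. The simulated query has the same
correct answer as the given one. If it is caught, its first probe can be read
from the header, so we declare the budget $\tau'$.

If $v$ were uniform, the simulated query would be exactly a random query to the
forest of order $r$. To measure the difference, condition on the old coins, that
forest and $(j,x)$; the set $\Gamma$ is independent of these. Let $Z$ be the
average of $\kappa(v)$ over $v\in P_r$. We have $\E\kappa(v)=1$ for every $v$.
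If $\pi_b$ is the fraction of $v$ whose first probe is cell $b$, then
\[
\operatorname{Var}Z\leq\sum_{b\text{ not heavy for }(j,x)}\pi_b^2/\gamma
\leq\frac1{X\gamma}=\eta^2.
\]
The probability of drawing $v$ is $\E[\mathbf 1_{Z>0}\,\kappa(v)/Z]/|P_r|$,
whereas $1/|P_r|=\E[\kappa(v)]/|P_r|$. Hence
\[
\Pr[Z=0]+\sum_v\Bigl|\Pr[v\text{ is drawn}]-\frac1{|P_r|}\Bigr|
\leq\E|Z-1|\leq\eta.
\]
The joint law of the old coins, the forest and the simulated query is therefore
within distance $\eta$ of the true one. Success and $\tau'$ are functions of
this triple, so~\eqref{eq:caught} gives~\eqref{eq:step}.

\paragraph{The last step.}
After $R$ steps we have a $0$-scheme with $\alpha_0\geq\alpha-R\eta$ and
$\Psi_0\leq2^t((3/4)^R+8\eta)$. Its forest is a list of $N$ independent labels,
and a query is a uniform index $j$. By~\eqref{eq:sum} and Pinsker's inequality,
a function of the coins, the header and $j$ equals the $j$-th label with
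probability at most $1/\Lambda+\eta$. Since $\Pr[\tau\geq1]\leq\Psi_0$, we get
$\alpha_0\leq1/\Lambda+\eta+\Psi_0$. Finally, both $8\eta$ and $(R+1)\eta$ are
at most $\frac12(3/4)^R$, so
\[
\alpha\leq1/\Lambda+(R+1)\eta+2^t\bigl((3/4)^R+8\eta\bigr)
\leq1/\Lambda+2^{t+1}(3/4)^R.
\]
This proves the lemma.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We may assume that $\mu$ exceeds a large absolute constant. Set
\[
R=\lfloor\tfrac12\log\mu\rfloor,\quad m=m_R\leq2\sqrt\mu,\quad\Lambda=2,\quad
\omega=w\lceil4s/w\rceil,\quad D=\lceil576s\rceil.
\]
Let $W$ be the least power of two that is at least $\omega2^{3R+14}$. Every
symbol fits in $b=2^R\log W$ bits. Since $\log W=O(\log(s+w)+R)$, the definition
of $\mu$ gives
\begin{align*}
m\log W&=O(\sqrt\mu\,\log\mu\,\log(s+w))\leq\tfrac12\log n,\\
\log(2bD^m+2)&=O(\sqrt\mu\,\log(s+\log w))\leq\log L.
\end{align*}
Let $N=kW^m$ be the largest multiple of $W^m$ not exceeding $n/2$. Then
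$N\geq n/4$, so $ns$ bits fit in $N$ cells of $\omega$ bits, with each $w$-bit
cell inside one of them. We use the counting structure to build a scheme for
forests of $k$ trees of order $R$.

\paragraph{The embedding.}
Call a sequence $u=(j,a_1,\dots,a_i)$ a \emph{position of depth $i$} if it is a
prefix of an element of $[k]\times Q_R$. Define block lengths by $b_m=0$ and
$b_i=b+Db_{i+1}$, so that $Db_0\leq2bD^m$. For each position $u$ of depth $i$,
the coins supply the following, all uniform and independent:
\begin{itemize}
\item a \emph{tape} $T_u=T_u^0\cdots T_u^{D-1}$ made of $D$ blocks of $b_i$
bits;
\item a \emph{cut} $J_u\in[D]$;
\item a \emph{mask} $K_u$ of $b$ bits.
\end{itemize}
Write $T_u^{<J}$ for the first $J$ blocks. Let $E(j)$ be a zero followed by $j$
written in $\lceil\log k\rceil\leq\log n$ bits, and for a symbol $a$ let
\[
E(ua)=E(u)\;T_u^{<J_u}\;(a\oplus K_u).
\]
If neither of two positions is a prefix of the other, the same holds for their
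images under $E$.

Since $(D-1)b_i+b+Db_{i+1}=Db_i$, the length of $E(u)T_u$ does not increase when
$u$ is extended. This has two consequences. First,
$|E(u)T_u|\leq1+\log n+2bD^m\leq\ell-1$. Second, if a position $y$ of depth $m$
extends a position $z$ of depth $i$, then
\begin{equation}\label{eq:oneblock}
E(y)=E(z)\;T_z^{<J_z}\;v\qquad\text{with }|v|\leq b_i.
\end{equation}
For $i=m$ this is trivial. For $i<m$ it follows from
$|E(y)|\leq|E(za)|+Db_{i+1}$, where $a$ is the symbol of $y$ that follows $z$.

\paragraph{The scheme.}
For each leaf $z$ of the forest, put in $S$ the string $E(z)T_z$, padded with
zeros to length $\ell$. If the label of $z$ is $1$, add the same string with its
last bit set. Bring the size of $S$ to $n$ with \emph{dummy} strings, each made
of a one, a counter $0,1,2,\dots$ of $\lceil\log n\rceil$ bits, and zeros. Build
the counting structure on $S$, with its own independent coins, and call its
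memory $M$.

On a query $y$, run the counting algorithm on $E(y)$ and return the result minus
one. The string $E(y)$ need not be legal, but we show that the answer is still
likely to be correct.

\paragraph{Analysis.}
Let $\Phi$ consist of the forest, the coins of the counting structure, and the
tapes, cuts and masks of all proper prefixes of leaves. The memory $M$ is a
function of $\Phi$ and the tapes of the leaves. Given $\Phi$, these tapes are
uniform and independent. By the chain rule and~\eqref{eq:sum}, for each value of
$\Phi$,
\[
\sum_{z\text{ leaf}}\ \sum_{J\in[D]}I(M;T_z^J\mid T_z^{<J})\leq ns.
\]
Now let $z$ be the leaf of the random query $y$, let $i$ be its depth, and let
$J=J_z$. The cut of a leaf plays no part in $S$. So, given $\Phi$, the pair
$(z,J)$ is uniform and independent of the leaf tapes and of $M$. With
$\Phi'=(\Phi,z,J,T_z^{<J})$ we obtain
\begin{equation}\label{eq:block}
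I(M;T_z^J\mid\Phi')\leq\frac{ns}{ND}\leq\frac1{144}.
\end{equation}

Consider the string $v$ in~\eqref{eq:oneblock}. Each of its bits is either a bit
of a tape of a proper extension of $z$, or is masked by a bit of a mask of $z$
or of an extension, and no coin is used twice. Its length depends only on $i$
and the cuts of proper extensions of $z$. The leaves are prefix-free, so none of
these coins affects $\Phi'$ or $M$. Given $(\Phi',M)$, the string $v$ is
therefore distributed as a prefix of a fresh uniform block of $b_i$ bits, cut at
an independent length whose law depends only on $i$.

Replace this fresh block by $T_z^J$. By~\eqref{eq:block} and Pinsker's
inequality, the probability of success changes by at most $1/12$. After the
replacement, the string given to the counting algorithm extends $E(z)$ and is a
prefix of $E(z)T_z$. It is legal, and its count is one plus the label of $z$.
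This string and $S$ are independent of the coins of the counting structure, so
the answer is correct with probability at least $2/3$.

Our scheme thus succeeds with probability at least $7/12$.
Lemma~\ref{lem:forest} gives $1/12\leq2^{t+1}(3/4)^R$, so
$t\geq R\log(4/3)-5$. As $\log(4/3)>2/5$, the theorem follows.\qed

\section{Proof of Theorem~\ref{thm:rank}}\label{app:rank}

Set $R=\lfloor\frac12\log\mu'\rfloor$. We may assume that $\mu'$ is large and
that $s\leq R$. Put $\Lambda=2^R$ and $\omega=w\lceil4s/w\rceil+R$, and let $W$
be the least power of two that is at least $\omega2^{3R+14}$.

Write each symbol of $\Sigma_r$ in exactly $2^r\log W$ bits. By induction, an
element of $Q_r$ then takes $r2^{r+1}\log W$ bits. Since $\log W=O(\log w+R)$,
\[
R2^{R+1}\log W=O\bigl(\sqrt{\mu'}\,\log^2\mu'\,\log w\bigr)
\leq\tfrac12\min\{L,\log n\}.
\]
In particular $W^{m_R}\leq\sqrt n$, and we can again choose
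$N=kW^{m_R}\in[n/4,n/2]$. Encode $(j,y)\in[k]\times Q_R$ by a zero, then $j$ in
$\lceil\log k\rceil$ bits, then $y$, then zeros up to length $\ell$.

Given a forest, draw for each leaf $z$ an independent uniform completion
$y_z\in[k]\times Q_R$. Let $S$ consist of the encodings of the $y_z$ and of
$n-N$ dummy strings as in Appendix~\ref{app:lower}. Because the leaves are
prefix-free, the rank of $y_z$ depends only on the forest and $z$, and it lies
in $[N]$.

\paragraph{The hollow trie is small.}
We have $\HT(S)\leq n+\sum_\alpha|c_\alpha|$, and the sum counts the strings
that are prefixes of at least two elements of $S$ without being forks. The index
$j$ and the dummy counter contribute $O(\log n)$ such strings. Subtree indices
contribute none, as all their values occur. Each remaining one corresponds to a
bit of a filler. There are $N/W^{m_r}$ trees of order $r$, and $m_r\geq2^r$, so
the number of filler bits is at most
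\[
\sum_{r\geq1}NW^{-2^r}\,r2^r\log W=O(N).
\]
Hence $\HT(S)\leq Cn$ for an absolute constant $C$.

\paragraph{The scheme.}
Store the memory $M$ of the ranking structure for $S$, and the labels of the
leaves in rank order. Together they fit in $N$ cells of $\omega$ bits. On a
query, run the ranking algorithm on its encoding and read the label at the rank
returned. This takes $t+1$ probes.

Let $\Phi$ consist of the forest and the coins of the ranking structure, and let
$z$ be a uniform leaf. By~\eqref{eq:sum},
\[
I(M;y_z\mid\Phi,z)\leq ns/N\leq4s.
\]
On the encoding of $y_z$, the algorithm returns the rank belonging to $z$ with
probability at least $2/3$. Redrawing $y_z$ given $(\Phi,z)$ produces exactly a
random query to the forest. By~\eqref{eq:event}, the algorithm still returns
that rank with probability at least $2^{-6s-2}$. Lemma~\ref{lem:forest} now
gives
\[
2^{-6s-2}\leq2^{-R}+2^{t+2}(3/4)^R\leq2^{t+3}(3/4)^R.
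\]
Thus $6s+t\geq R\log(4/3)-5$, and the theorem follows.\qed

\end{document}
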